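\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\usepackage[capitalise,nameinlink]{cleveref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The MMSE Conjecture Holds for All Bounded Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two bounded real random variables with the same minimum mean-square error in Gaussian noise, or equivalently the same entropy along the heat flow, have the same law up to translation and reflection. This settles the MMSE conjecture (Guo--Wu--Shamai--Verd\'u '11) for bounded inputs, with no assumption of symmetry, discreteness or regularity. In fact, the curves of two inequivalent bounded inputs cannot even differ by a function analytic at zero signal-to-noise ratio. We also show that every Gaussian location mixture with compactly supported mixing measure is determined by its curve among all sub-Gaussian laws.
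\end{abstract}

\section{Introduction}\label{sec:intro}

Let \(X\) be a real random variable with finite variance, and let \(N\) be an independent standard Gaussian. The minimum mean-square error (MMSE) at signal-to-noise ratio \(s\ge0\) is
\[
 \mmse_X(s)=\E\bigl(X-\E[X\mid \sqrt s\,X+N]\bigr)^2 .
\]
By \cite{GSV}, the differential entropy of \(X+\sqrt t\,N\) equals \(\frac12\log(2\pi et)+\frac12\int_0^{1/t}\mmse_X(s)\,ds\). Knowing the MMSE curve is therefore the same as knowing the entropy along the heat flow. Call \(X\) and \(Y\) \emph{congruent} if \(Y\) has the law of \(X+a\) or \(-X+a\) for some \(a\in\R\). The MMSE conjecture \cite{GWSV} is the implication
\begin{equation}\label{eq:conj}
 \mmse_X\equiv\mmse_Y\quad\Longrightarrow\quad X\text{ and }Y\text{ are congruent}.
\end{equation}
When all moments of \(X\) are finite, the curve has an asymptotic expansion \(\sum_{n\ge0}c_n(X)s^n\) as \(s\downarrow0\), with \(c_0(X)=\Var X\). We call \(X\) \emph{sub-Gaussian} if \(\E e^{\beta X^2}<\infty\) for some \(\beta>0\).

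Ledoux \cite{Led} expressed the \(c_n\) through cumulants and deduced \eqref{eq:conj} for pairs of moment-determinate laws with nonnegative cumulants. By Pringsheim's theorem, this class contains no nonconstant bounded variable. Mansanarez, Poly and Swan \cite{MPS} treated symmetric \(X\) under sign or nonvanishing conditions on the cumulants. With further conditions on \(Y\), their criteria cover the uniform and Rademacher laws and generic symmetric laws with finite support. Zhang \cite{Zha} recently proved that \(\sum c_n(X)s^n\) diverges for every non-Gaussian sub-Gaussian \(X\), by relating it to the complex zeros of the moment generating function. The survey \cite{LedS} discusses \eqref{eq:conj} together with the other conjectures on entropy along the heat flow.

We prove \eqref{eq:conj} for every pair of bounded variables. The laws may be asymmetric or singular, and may behave arbitrarily at the ends of their supports.

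\begin{theorem}\label{thm:bounded}
Let \(X\) and \(Y\) be bounded and not congruent. Then
\[
 \limsup_{n\to\infty}\left(\frac{|c_n(X)-c_n(Y)|}{n!}\right)^{1/n}>0 .
\]
In particular, \(\mmse_X-\mmse_Y\) is not analytic at \(s=0\), so it is not identically zero.
\end{theorem}

Taking \(Y\) constant recovers the bounded case of Zhang's theorem. Our second result allows a Gaussian component in \(X\) and requires only a tail bound on \(Y\).

\begin{theorem}\label{thm:mixture}
Let \(X\) be the sum of a bounded variable and an independent centered Gaussian of variance \(v\ge0\). If \(Y\) is sub-Gaussian and \(c_n(X)=c_n(Y)\) for all \(n\), then \(X\) and \(Y\) are congruent.
\end{theorem}

The coefficients agree as soon as the two entropies agree along a sequence of times tending to infinity. We do not assert \eqref{eq:conj} for general pairs with finite variance.

The starting point is an idea of Gu and Sellke \cite{GS}. In disproving the Gaussian completely monotone conjecture for log-concave laws, they use analyticity in time to carry a hypothesis on the entropy from large times to a time where it can be refuted. Here we carry the large-time hypothesis to all complex times. It becomes an identity between complex critical values of the two smoothed distribution functions, valid on a whole Riemann surface. The main step, \cref{prop:rigid}, is a Liouville theorem on this surface, which shows that one such critical value determines the law.

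\section{Proof of \texorpdfstring{\cref{thm:bounded}}{Theorem 1}}\label{sec:bounded}

Let \(\mu\) be a sub-Gaussian probability measure, or a real Schwartz distribution with compact support and total mass one. Distributions are needed only for \cref{thm:mixture}, and we write their action as an integral. Put \(\ell_a(y,s)=ay-a^2s/2\) and
\[
 Z_\mu(y,s)=\int e^{\ell_a(y,s)}\,d\mu(a),\qquad
 M_\mu(y)=Z_\mu(y,0),\qquad
 B_\mu(y,s)=\int\!\int_0^a e^{\ell_b(y,s)}\,db\,d\mu(a).
\]
These functions are holomorphic for \(y\in\CC\) and small \(|s|\), and are entire if \(\mu\) has compact support. Writing \(Z'=\partial_yZ\), we have \(\partial_sZ_\mu=-\frac12Z_\mu''\). A random variable in a subscript stands for its law.

Let \(\varphi\) and \(\Phi\) be the standard Gaussian density and distribution function, extended to entire functions. For small complex \(\tau\ne0\), set
\begin{equation}\label{eq:G}
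 G_\mu(y,\tau)=\int\Phi(y/\tau-\tau a)\,d\mu(a)
 =\Phi(y/\tau)-\tau\varphi(y/\tau)B_\mu(y,\tau^2).
\end{equation}
For \(\tau>0\), \(G_X(\cdot,\tau)\) is the distribution function of \(\tau^2X+\tau N\). With \(Z_\mu\) evaluated at \((y,\tau^2)\),
\[
 \partial_yG_\mu=\tau^{-1}\varphi(y/\tau)Z_\mu,\qquad
 \partial_\tau G_\mu=-\varphi(y/\tau)\bigl(\tau^{-2}yZ_\mu+Z_\mu'\bigr).
\]
A \emph{zero branch} of \(\mu\) is a holomorphic germ \(z(\tau)\) at \(\tau=0\) such that \(z(\tau)\) is a simple zero of \(Z_\mu(\cdot,\tau^2)\) for small \(\tau\neq0\). Its \emph{critical value} is the function \(W(\tau)=G_\mu(z(\tau),\tau)\), defined on a punctured disc. It satisfies
\begin{equation}\label{eq:dW}
 \frac{dW}{d\tau}=-\varphi\bigl(z(\tau)/\tau\bigr)\,Z_\mu'\bigl(z(\tau),\tau^2\bigr).
\end{equation}
We say that \(\mu\) and \(\nu\) \emph{share a critical value} if some zero branch of \(\mu\) and some zero branch of \(\nu\) give the same function \(W\).

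\begin{proposition}\label{prop:match}
Let \(X\) and \(Y\) be sub-Gaussian, and suppose that
\begin{equation}\label{eq:hyp}
 \bigl(|c_n(X)-c_n(Y)|/n!\bigr)^{1/n}\longrightarrow0 .
\end{equation}
Then, with \(b=\Var X-\Var Y\),
\begin{equation}\label{eq:product}
 M_X(y)M_X(-y)=e^{by^2}M_Y(y)M_Y(-y).
\end{equation}
If moreover \(b=0\) and \(X,Y\) are not congruent, then the law of \(X\) shares a critical value with the law of \(Y\) or of \(-Y\).
\end{proposition}

Identity \eqref{eq:product} leaves open whether each zero of \(M_X\) is kept or reflected in \(M_Y\). This is the classical ambiguity of phase retrieval \cite{Aku}, and the next result removes it.

\begin{proposition}\label{prop:rigid}
Let \(\mu\) and \(\nu\) be real distributions of total mass one whose supports both have convex hull \([-1,1]\). If they share a critical value, then \(\mu=\nu\).
\end{proposition}

\begin{proof}[Proof of \cref{thm:bounded}]
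Suppose that \(X,Y\) are bounded, not congruent, and satisfy \eqref{eq:hyp}. For real \(y\) we have \(1\le M_X(y)M_X(-y)\le e^{C|y|}\), and likewise for \(Y\). Hence \(b=0\) in \eqref{eq:product}. Letting \(y\to\infty\) there shows that the two supports have the same diameter, which is positive since \(X,Y\) are not congruent. Separate translations and a common dilation preserve \eqref{eq:hyp}, so we may assume that both supports have convex hull \([-1,1]\). By \cref{prop:match,prop:rigid}, \(X\) has the law of \(Y\) or \(-Y\), a contradiction.
\end{proof}

To prove \cref{prop:match}, we use the following representation, as in \cite[Section 3]{Zha}. Let \(\gamma_s\) be the centered Gaussian law of variance \(s\). The observation \(U=sX+\sqrt sN\) has law \(Z_X(y,s)\,d\gamma_s(y)\), and \(\E[X\mid U=y]=Z_X'/Z_X\). Thus
\[
 \E X^2-\mmse_X(s)=\int_\R F_X(y,s)\,d\gamma_s(y),\qquad F_X=(Z_X')^2/Z_X .
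\]
Since \(0\le F_X\le Z_X''\) on the real line, the region \(|y|>\delta\) contributes at most \(\E[X^2\mathbf 1_{|U|>\delta}]\), which is \(O(s^n)\) for every \(n\). The expansion of the MMSE is therefore obtained by integrating the Taylor series of \(F_X\) at \((0,0)\) term by term.

Let \((X_1,X_2,X_3,X_4)=(X,-X,Y,-Y)\) and \((\epsilon_1,\dots,\epsilon_4)=(1,1,-1,-1)\). The function \(K=\sum_i\epsilon_iF_{X_i}\) is even in \(y\). If \(K=\sum_{k,l}\kappa_{k,l}y^{2k}s^l\) near the origin, then
\begin{equation}\label{eq:dn}
 d_n:=\sum_{k+l=n}(2k-1)!!\,\kappa_{k,l}
 \quad\text{equals}\quad 2\bigl(c_n(Y)-c_n(X)\bigr)\quad\text{for }n\ge1 .
\end{equation}

\begin{lemma}[Propagation to the complex zeros]\label{lem:period}
Assume \eqref{eq:hyp}, and let \(\mathcal C\) be a circle on which no \(M_{X_i}\) vanishes. Then for all small complex \(s\ne0\),
\[
 \Pi(s):=\oint_{\mathcal C}K(y,s)e^{-y^2/(2s)}\,dy=0 .
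\]
\end{lemma}

\begin{proof}
For small \(y\) and small \(s\ne0\), put \(V(y,s)=e^{y^2/(2s)}\int_0^yK(u,s)e^{-u^2/(2s)}\,du\). We have
\[
 e^{y^2/(2s)}\int_0^yu^{2k}e^{-u^2/(2s)}\,du
 =(2k-1)!!\sum_{j\ge k}\frac{y^{2j+1}s^{k-j}}{(2j+1)!!},
\]
since both sides solve \(g'-yg/s=y^{2k}\) with \(g(0)=0\). The resulting series for \(V\) converges absolutely, because \((2k-1)!!/(2j+1)!!\le1/(j-k)!\). For \(m\ge1\), the Laurent coefficient of \(s^{-m}\) in \(V\) is thus
\[
 V_m(y)=\sum_{n\ge0}\frac{d_n\,y^{2n+2m+1}}{(2n+2m+1)!!}.
\]
By \eqref{eq:hyp} and \eqref{eq:dn}, each \(V_m\) is entire.

Join \(0\) to a point \(y_1\in\mathcal C\) by a path avoiding the zeros of the \(M_{X_i}\). For \(s\) in a small disc, \(K\) is holomorphic near this path and near \(\mathcal C\). So \(V\) and its Laurent coefficients continue analytically in \(y\) along the path and then around \(\mathcal C\). The turn around \(\mathcal C\) adds \(e^{y^2/(2s)}\Pi(s)\) to \(V\), and leaves each \(V_m\) unchanged. Hence \(e^{y^2/(2s)}\Pi(s)\) is holomorphic at \(s=0\) for every \(y\) near \(y_1\). If \(\Pi\not\equiv0\), then the quotient \(e^{(y^2-y_1^2)/(2s)}\) is meromorphic at \(s=0\), which is false when \(y^2\neq y_1^2\).
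\end{proof}

\begin{proof}[Proof of \cref{prop:match}]
Fix \(z_0\neq0\), and let \(m_i\ge0\) be the order of vanishing of \(M_{X_i}\) at \(z_0\). We use the standard splitting of a zero under the heat flow; see \cite{PS,Zha}. In terms of the monic Hermite polynomials \(\He_n\),
\[
 Z_{X_i}(z_0+\tau x,\tau^2)=\sum_{n\ge m_i}\frac{M_{X_i}^{(n)}(z_0)}{n!}\,\tau^n\He_n(x).
\]
The roots of \(\He_{m_i}\) are real and simple. Dividing by \(\tau^{m_i}\) and applying the implicit function theorem, we get a zero branch \(z_{i,r}(\tau)=z_0+r\tau+O(\tau^2)\) for each root \(r\). By Rouch\'e's theorem there are no other zeros near \(z_0\). Let \(W_{i,r}\) be the corresponding critical value, and put \(I_r=\{i:\He_{m_i}(r)=0\}\).

By \eqref{eq:dW}, the residue of \(F_{X_i}(y,\tau^2)\varphi(y/\tau)\) at \(y=z_{i,r}(\tau)\) is \(-dW_{i,r}/d\tau\). Applying \cref{lem:period} to a small circle around \(z_0\) gives
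\[
 \sum_r\sum_{i\in I_r}\epsilon_i\frac{dW_{i,r}}{d\tau}=0 .
\]
The inner sum has the form \(e^{-z_0^2/(2\tau^2)-rz_0/\tau}A_r(\tau)\), with \(A_r\) holomorphic at \(0\). Every \(A_r\) vanishes identically: otherwise the smallest \(r\) with \(A_r\not\equiv0\) would dominate as \(z_0/\tau\to+\infty\). So \(\sum_{i\in I_r}\epsilon_iW_{i,r}\) is constant on a punctured disc. By \eqref{eq:G}, \(W_{i,r}\to0\) as \(z_0/\tau\to-\infty\), and \(W_{i,r}\to1\) as \(z_0/\tau\to+\infty\). Therefore
\begin{equation}\label{eq:balance}
 \sum_{i\in I_r}\epsilon_iW_{i,r}=0
 \qquad\text{and}\qquad
 \sum_{i\in I_r}\epsilon_i=0
 \qquad\text{for every }r.
\end{equation}
The second identity says that \(\He_{m_1}\He_{m_2}=\He_{m_3}\He_{m_4}\). The largest root of \(\He_m\) increases strictly with \(m\ge1\). Comparing largest roots and degrees, we find that \((m_3,m_4)\) is \((m_1,m_2)\) or \((m_2,m_1)\).

In particular, \(M_X(y)M_X(-y)\) and \(M_Y(y)M_Y(-y)\) have the same zeros. They are even entire functions of order at most two, so Hadamard's theorem and their expansions at \(0\) give \eqref{eq:product}.

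Now let \(b=0\). If \(m_1=m_2\) at every \(z_0\), then \(M_X\) and \(M_Y\) have the same zeros. Since the variances agree, Hadamard's theorem gives \(M_Y=e^{ay}M_X\) with \(a\in\R\), so \(X,Y\) are congruent. Otherwise, replacing \(z_0\) by \(-z_0\) and \(Y\) by \(-Y\) as needed, there is a point with \(m_1=m_3>m_2=m_4\). For the largest root \(r\) of \(\He_{m_1}\) we have \(I_r=\{1,3\}\), and \eqref{eq:balance} reads \(W_{1,r}=W_{3,r}\).
\end{proof}

The rest of this section proves \cref{prop:rigid}. Write \(Z,B\) for the functions attached to \(\mu\), and \(\tilde Z,\tilde B\) for those attached to \(\nu\). Let \(z(\tau)\) and \(\tilde z(\tau)\) be zero branches with the same critical value. Neither \(Z(\cdot,s)\) nor \(\tilde Z(\cdot,s)\) vanishes identically for any \(s\), so
\[
 \{(z,\tilde z,s)\in\CC^3:\ Z(z,s)=\tilde Z(\tilde z,s)=0\}
\]
is an analytic curve. Let \(\Gamma\) be the normalization of the irreducible component containing the germ \((z(\tau),\tilde z(\tau),\tau^2)\). It is a connected noncompact Riemann surface carrying holomorphic functions \(z,\tilde z,s\), with \(s\) nonconstant. The function \(\rho=\max(|z|,|\tilde z|,|s|)\) is proper, and it is positive because \(Z(0,0)=1\). On \(\Gamma\) define
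\[
 f=Z'(z,s),\qquad \tilde f=\tilde Z'(\tilde z,s),\qquad
 h=\frac{z-\tilde z}{s},\qquad L=\frac{z^2-\tilde z^2}{2s}=\ell_h(z,s),\qquad \Lambda=sh^2 .
\]
The functions \(f,\tilde f\) are holomorphic and not identically zero, and \(h,L,\Lambda\) are meromorphic. Equality of the critical values gives, by \eqref{eq:dW} and \eqref{eq:G},
\begin{gather}
 f=e^L\tilde f,\label{eq:flux}\\
 h\int_0^1e^{\theta L+\theta(1-\theta)\Lambda/2}\,d\theta=B(z,s)-e^L\tilde B(\tilde z,s).\label{eq:value}
\end{gather}
For \eqref{eq:value} we used \(\Phi(z/\tau)-\Phi(\tilde z/\tau)=\tau\varphi(z/\tau)\int_0^he^{\ell_b(z,s)}\,db\) and substituted \(b=\theta h\). By analytic continuation, both identities hold on all of \(\Gamma\setminus\{s=0\}\). Our aim is to show that \(h\) is constant.

All upper bounds below come from the estimate
\begin{equation}\label{eq:carrier}
 \Bigl|\int\psi\,d\mu\Bigr|+\Bigl|\int\psi\,d\nu\Bigr|
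 \le C_\delta\sup\bigl\{|\psi(a)|:\ a\in\CC,\ \operatorname{dist}(a,[-1,1])\le\delta\bigr\},
\end{equation}
valid for every \(\delta>0\) and every \(\psi\) holomorphic near this set. In particular \(f,\tilde f,B,\tilde B\) are at most \(e^{C(1+\rho)}\) in modulus on \(\Gamma\).

\begin{lemma}\label{lem:bounded}
The function \(h\) is holomorphic and bounded on \(\Gamma\).
\end{lemma}

\begin{proof}
We first show that, where \(s\neq0\),
\begin{equation}\label{eq:Lambda}
 \re\Lambda\le C(1+\rho+|L|).
\end{equation}
We may assume \(\re\Lambda>3|L|\). Write \(\Lambda=|\Lambda|e^{2i\vartheta}\) with \(|\vartheta|<\pi/4\). Extend the path of integration in \eqref{eq:value} by the rays \(\theta=-w\) and \(\theta=1+w\), where \(w=re^{-i\vartheta}\) and \(r\ge0\). Since \(\re(w\Lambda)\ge2r|L|\) and \(w^2\Lambda=r^2|\Lambda|\), the integrand has modulus at most \(e^{|L|-r^2|\Lambda|/2}\) on both rays. The integral over the extended path is Gaussian, and equals \(\sqrt{2\pi/\Lambda}\,\exp(\Lambda/8+L/2+L^2/(2\Lambda))\). As \(|h|^2=|\Lambda|/|s|\), we obtain
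\[
 \sqrt{2\pi}\,\bigl(e^{\re\Lambda/8-|L|}-e^{|L|}\bigr)\le|s|^{1/2}\,|B-e^L\tilde B|,
\]
which proves \eqref{eq:Lambda}.

The function \(L\) has no poles, since \(e^L=f/\tilde f\) is meromorphic. By \eqref{eq:Lambda}, \(\Lambda\) has no poles either. Next, \(h(z-\tilde z)=\Lambda\), \(h(z+\tilde z)=2L\) and \(hs=z-\tilde z\), and one of \(|z-\tilde z|\), \(|z+\tilde z|\), \(|s|\) is at least \(\rho\). Hence
\begin{equation}\label{eq:h}
 |h|\le2+\frac{|\Lambda|+2|L|}{\rho},
\end{equation}
and \(h\) is holomorphic.

So far only the real parts of \(L\) and \(\Lambda\) are controlled. To bound their moduli we use a Brownian form of Kolmogorov's inequality for conjugate functions; see \cite{Dav} for this method. Fix \(A\ge1\) such that for all \(R\ge1\),
\[
 \log|f|\le AR,\qquad\log|\tilde f|\le AR,\qquad \re\Lambda\le A(R+|L|)\qquad\text{on }\{\rho\le R\}.
\]
Fix \(p\in\Gamma\) with \(\tilde f(p)\ne0\), and take \(R\ge1+\rho(p)+|L(p)|+|\Lambda(p)|+\bigl|\log|\tilde f(p)|\bigr|\). Run Brownian motion from \(p\), for any smooth conformal metric on \(\Gamma\), until the first time \(T\) at which \(\rho=R\). This time is almost surely finite. Let \(\lambda\ge2\).

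Suppose that \(g\) is holomorphic, \(|g(p)|\le a\) with \(a>0\), and \(\re g\le a\) along the path up to a stopping time \(S\le T\). Then \(\re\sqrt{2a-g}\) is a positive martingale up to time \(S\). It starts at a value at most \(\sqrt{3a}\), and it is at least \(\sqrt{|2a-g|/2}\). The maximal inequality gives
\begin{equation}\label{eq:weak}
 \PP\Bigl(\sup_{[0,S]}|g|\ge\lambda^2a\Bigr)\le4/\lambda .
\end{equation}

On \(\{\rho\le R\}\), the superharmonic function \(AR-\log|\tilde f|\) is nonnegative. It is at most \(2AR\) at \(p\), and it dominates \(\re L\) by \eqref{eq:flux}. So \(\re L\) reaches \(\lambda AR\) by time \(T\) with probability at most \(2/\lambda\). Stopping when this happens and applying \eqref{eq:weak} to \(L\), we see that \(|L|\) reaches \(\lambda^3AR\) with probability at most \(6/\lambda\). Until it does, \(\re\Lambda\le2\lambda^3A^2R\). Applying \eqref{eq:weak} to \(\Lambda\), we conclude that with probability at least \(1-10/\lambda\),
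\[
 |L|\le\lambda^3AR\quad\text{and}\quad|\Lambda|\le2\lambda^5A^2R\qquad\text{throughout }[0,T].
\]
By \eqref{eq:h}, the value \(h_T\) at the exit point satisfies \(\PP(|h_T|>6A^2\lambda^5)\le10/\lambda\). Since \(|h|^{1/10}\) is subharmonic, \(|h(p)|^{1/10}\le\E|h_T|^{1/10}\), and the right side is bounded in terms of \(A\) alone. The points with \(\tilde f(p)\neq0\) are dense, so \(h\) is bounded.
\end{proof}

Since \(\tilde z=z-sh\), the map \(\pi=(z,s):\Gamma\to\CC^2\) is now proper. Boundedness of \(h\) does not by itself force it to be constant, as \(\Gamma\) may have infinitely many sheets over the \(s\)-plane. We therefore study \(\Gamma\) at infinity.

For the next two lemmas, assume that \(h\) is not constant. Then \(h(\Gamma)\) is open and bounded, so it contains a nonreal point. Take \(h_0\) far out on the imaginary axis in the opposite half-plane, and let \(c\) be a point of \(\overline{h(\Gamma)}\) farthest from \(h_0\). Then \(c\notin\R\) and \(c\notin h(\Gamma)\). The harmonic function
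\[
 q=\re\frac{h-c}{c-h_0}\qquad\text{satisfies}\qquad q\le-\frac{|h-c|^2}{2|c-h_0|^2},\qquad\sup_\Gamma q=0 .
\]
Thus \(q(p_n)\to0\) if and only if \(h(p_n)\to c\), and such sequences leave every compact subset of \(\Gamma\). Let \(\calS\subset\CC^2\) be the set of all limits
\[
 (\zeta,\xi)=\lim_{n\to\infty}\pi(p_n)/R_n,\qquad R_n\to+\infty,\quad h(p_n)\to c .
\]
It is closed, by a diagonal argument. Part (a) below says that it is a local maximum set, a notion studied in \cite{Slo}.

\begin{lemma}\label{lem:limit}
\textup{(a)} Let \(\Omega\) be a ball centered at \(P\in\calS\), and let \(g\) be pluriharmonic near \(\overline\Omega\). Then \(g(Q)\ge g(P)\) for some \(Q\in\calS\cap\partial\Omega\).

\textup{(b)} The set \(\calS\) contains a point \((\zeta_0,0)\) with \(|\zeta_0|=1\).
\end{lemma}

\begin{proof}
(a) Let \(p_n,R_n\) define \(P\), and choose \(A_n\to\infty\) with \(A_nq(p_n)\to0\). Apply the maximum principle to \(g(\pi/R_n)+A_nq\) on the relatively compact set \(\pi^{-1}(R_n\Omega)\). We get points \(p_n'\) with \(\pi(p_n')/R_n\in\partial\Omega\) at which this function is at least \(g(P)-o(1)\). Since \(g\) is bounded and \(q\le0\), we have \(q(p_n')\to0\). Any limit point \(Q\) of \(\pi(p_n')/R_n\) has the required property.

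(b) Otherwise there are \(\eta,C>0\) such that \(|z|\le C|s|\) on \(D=\{q\ge-\eta\}\). Then \(s\) is proper and nowhere zero on \(D\), so \(|s|\ge s_*>0\) there. For \(\varepsilon>0\), the harmonic function \(q-\varepsilon\log(|s|/s_*)\) is at most \(-\eta\) on \(\partial D\) and tends to \(-\infty\) at infinity in \(D\). It is therefore at most \(-\eta\) on \(D\). Letting \(\varepsilon\to0\) contradicts \(\sup q=0\).
\end{proof}

For \(b\in\CC\), define the sublinear functions
\[
 H_b(\zeta,\xi)=\max_{-1\le a\le1}\re\ell_{b+a}(\zeta,\xi),\qquad H=H_0 .
\]
Direct calculation gives
\begin{equation}\label{eq:H}
\begin{gathered}
 H_b(\zeta,\xi)=\re\ell_b(\zeta,\xi)+H(\zeta-b\xi,\xi),\\
 H=\re\ell_1\quad\text{on the closure of}\quad\calT=\{\re\zeta>\max(0,\re\xi)\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:growth}
If \(P=(\zeta,\xi)\in\calS\) and \(\re\xi\le|\re\zeta|\), then \(H(P)\le H_c(P)\).
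\end{lemma}

\begin{proof}
Let \(p_n,R_n\) define \(P\). For \(|w|>2\), consider the holomorphic function on \(\Gamma\)
\[
 \Psi_w=e^{-\ell_w(z,s)}\int\frac{e^{\ell_a(z,s)}}{a-w}\,d\mu(a).
\]
Since \(d(\ell_a-\ell_w)=(a-w)\bigl(dz-\tfrac12(a+w)\,ds\bigr)\) and \(Z(z,s)=0\) on \(\Gamma\), we have
\begin{equation}\label{eq:dPsi}
 d\Psi_w=-\tfrac12\,f\,e^{-\ell_w(z,s)}\,ds .
\end{equation}
By \eqref{eq:carrier}, \eqref{eq:flux} and \eqref{eq:H}, uniformly in \(w\) and on sets where \(|\pi|=O(R_n)\),
\begin{equation}\label{eq:upper}
 \log|\Psi_w|\le(H-\re\ell_w)(z,s)+o(R_n),\qquad
 \log|f|\le H_h(z,s)+o(R_n).
\end{equation}

We claim that, along a subsequence, for almost every \(w\) with \(|w|>2\),
\begin{equation}\label{eq:lower}
 R_n^{-1}\log|\Psi_w(p_n)|\longrightarrow(H-\re\ell_w)(P).
\end{equation}
We use two classical facts. First, suppose that subharmonic functions \(u_n\) on a connected open set satisfy \(u_n\le o(1)\) on compact subsets, and that \(u_n(x_n)\to0\) for points \(x_n\) in a compact subset. Then \(u_n\to0\) in \(L^1_{\rm loc}\). This follows from \cite[Theorem 4.1.9]{Hor} and the maximum principle. Second, since the support of \(\mu\) has right endpoint \(1\), the Ahlfors--Heins theorem \cite[Section 7.2]{Boa} gives \(R^{-1}\log|M_\mu(Re^{i\theta})|\to\cos\theta\) for almost every \(|\theta|<\pi/2\). We need only one such \(\theta\), and for a positive measure \(\theta=0\) clearly works.

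Assume \(\re\zeta\ge0\); the other case uses the left endpoint in the same way. Then \(P\in\overline{\calT}\). By the two facts and \eqref{eq:carrier}, the functions \(R_n^{-1}\log|Z(R_n\,\cdot)|-H\) tend to zero in \(L^1_{\rm loc}(\calT)\). So there are points \(P_n\to P\) with \(R_n^{-1}\log|Z(R_nP_n)|\to H(P)\). Put \(\Delta_n=R_nP_n-\pi(p_n)=o(R_n)\) and \(C_n(w)=e^{\ell_w(\pi(p_n))}\Psi_w(p_n)\). Cauchy's formula gives
\[
 Z(R_nP_n)=-\frac1{2\pi i}\oint_{|w|=3}e^{\ell_w(\Delta_n)}C_n(w)\,dw .
\]
Hence \(\max_{|w|=3}R_n^{-1}\log|C_n(w)|\ge H(P)-o(1)\). By \eqref{eq:upper}, the first fact applies to \(R_n^{-1}\log|C_n|-H(P)\) on \(\{|w|>2\}\). This proves \eqref{eq:lower}.

For each nonzero \(V\in\CC^2\), the function \(w\mapsto\re\ell_w(V)\) is unbounded above. By compactness of the unit sphere, there are \(\delta_0>0\) and a finite set \(J\) of points satisfying \eqref{eq:lower} such that
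\begin{equation}\label{eq:J}
 \max_{w\in J}\re\ell_w(V)\ge H(V)+\delta_0|V|,\qquad V\in\CC^2 .
\end{equation}

Now suppose that \(H_c(P)<H(P)\). Take a small ball \(\Omega\) centered at \(P\) and a small \(\eta>0\), and set
\[
 D_n=\{\pi/R_n\in\Omega,\ q>-\eta\},\qquad \psi_w=\Psi_w/\Psi_w(p_n),\quad w\in J .
\]
The open set \(D_n\) is relatively compact and contains \(p_n\) for large \(n\). On it, \(h\) is close to \(c\). By \eqref{eq:dPsi}, \eqref{eq:upper} and \eqref{eq:lower}, there is \(\delta>0\) such that \(|d\psi_w|\le e^{-\delta R_n}|ds|\) on \(D_n\) for all \(w\in J\) and all large \(n\). Consequently
\[
 u_n=q+\sum_{w\in J}\bigl(e^{-2\delta R_n}|s|^2-|\psi_w-1|^2\bigr)
\]
is subharmonic on \(D_n\), and \(u_n(p_n)\to0\). At a boundary point with \(q=-\eta\), we have \(u_n\le-\eta+o(1)\). At any other boundary point, \(Q=\pi/R_n\) lies on \(\partial\Omega\). Choose \(w\) by \eqref{eq:J} with \(V=Q-P\). Since \(H(Q)-H(P)\le H(Q-P)\), \eqref{eq:upper} and \eqref{eq:lower} give
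\[
 R_n^{-1}\log|\psi_w|\le-\delta_0|Q-P|+o(1),
\]
and so \(u_n\le-1+o(1)\) there. These bounds are uniform on \(\partial D_n\), and they contradict the maximum principle.
\end{proof}

\begin{proof}[Proof of \cref{prop:rigid}]
Suppose that \(h\) is not constant, and let \(P_0=(\zeta_0,0)\) be given by \cref{lem:limit}(b). At \(P_0\), \cref{lem:growth} and \eqref{eq:H} give \(\re(c\zeta_0)\ge0\). Interchanging \(\mu\) and \(\nu\) replaces \(c\) by \(-c\) and \((\zeta,\xi)\) by \((\zeta-c\xi,\xi)\), so it fixes \(P_0\). Hence \(\re(c\zeta_0)=0\). Since \(c\) is not real, \(\re\zeta_0\ne0\). Reflecting both \(\mu\) and \(\nu\) changes the signs of \(z,\tilde z,h,c\), so we may assume \(\re\zeta_0>0\).

Consider the open set and the linear form
\[
 O=\{(\zeta,\xi):\ \re\xi<|\re\zeta|,\ (\zeta-c\xi,\xi)\in\calT\},\qquad
 u=\ell_1-\ell_{c+1}=-c\bigl(\zeta-(1+c/2)\xi\bigr).
\]
By \cref{lem:growth} and \eqref{eq:H},
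\begin{equation}\label{eq:onO}
 \max(\re\ell_1,\re\ell_{-1})\le\re\ell_{c+1}\qquad\text{on }\calS\cap O .
\end{equation}
Thus \(\re u\le0\) on \(\calS\cap O\), with equality at \(P_0\). Let \(\Sigma\) be the complex line \(u=u(P_0)\). We use \(\xi\) as a coordinate on \(\Sigma\), where
\[
 \zeta=\zeta_0+(1+c/2)\xi,\qquad \zeta-c\xi=\zeta_0+(1-c/2)\xi .
\]

We claim that \(\calS\cap\Sigma\cap O\) is open in \(\Sigma\). If not, there is a point \(\xi_*\) of \(\Sigma\setminus\calS\) with a nearest point \(\xi_1\) of \(\calS\cap\Sigma\) lying in \(O\). The function \(g=\re\frac{\xi_1-\xi_*}{\xi-\xi_*}\) has a strict maximum on \(\calS\cap\Sigma\) at \(\xi_1\). Apply \cref{lem:limit}(a), on a small ball \(\Omega\) around this point, to
\[
 g+k\,\bigl(\re e^{u-u(P_0)}-1\bigr),\qquad k\to\infty .
\]
The bracket is nonpositive on \(\calS\cap\overline\Omega\), and vanishes there only on \(\Sigma\). In the limit we get a point of \(\calS\cap\Sigma\cap\partial\Omega\) where \(g\ge g(\xi_1)\). This is a contradiction, and the claim follows.

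Since \(\re((1\pm c/2)i)=\mp\frac12\im c\ne0\), we can choose \(\omega\) near \(i\) or \(-i\) with
\[
 \re\omega<0,\qquad \re\bigl((1+c/2)\omega\bigr)<0<\re\bigl((1-c/2)\omega\bigr).
\]
The ray \(\xi=t\omega\), \(t\ge0\), in \(\Sigma\) starts at \(P_0\) and lies in \(O\). By the claim and the closedness of \(\calS\), the whole ray lies in \(\calS\). But \(\re\zeta<0\) for large \(t\), and then \(\re\ell_{-1}>\re\ell_1=\re\ell_{c+1}\). This contradicts \eqref{eq:onO}.

Therefore \(h\) equals a constant \(b\). The entire function
\[
 D(y,s)=Z(y,s)-e^{\ell_b(y,s)}\tilde Z(y-bs,s)
\]
solves \(\partial_sD=-\frac12D''\). By \eqref{eq:flux}, both \(D\) and \(D'\) vanish on \(\pi(\Gamma)\), which contains a holomorphic graph \(y=z(s)\) over some disc. If \(\partial_y^kD\) and \(\partial_y^{k+1}D\) vanish on this graph, then differentiating \(\partial_y^kD(z(s),s)=0\) shows that \(\partial_y^{k+2}D\) does too. Hence \(D\equiv0\), and \(M_\mu=e^{by}M_\nu\). Differentiating at \(0\) shows that \(b\) is real, so \(\mu\) is a translate of \(\nu\). Their supports have the same convex hull, so \(\mu=\nu\).
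\end{proof}

\section{Proof of \texorpdfstring{\cref{thm:mixture}}{Theorem 2}}\label{sec:mixture}

We reduce to \cref{prop:rigid} by running the heat flow backward until the Gaussian component of \(X\) disappears. The law of \(Y\) might lose positivity on the way, but it ends at a compactly supported distribution.

\begin{lemma}[Removing the Gaussian component]\label{lem:deconv}
Let \(X\) have law \(\mu*\gamma_v\), where \(\mu\) is a compactly supported probability measure and \(v\ge0\). Let \(Y\) be sub-Gaussian with \(M_X(y)M_X(-y)=M_Y(y)M_Y(-y)\). Then \(Y\) has law \(\nu*\gamma_v\), where \(\nu\) is a real distribution of mass one whose support has the same diameter as that of \(\mu\).
\end{lemma}

\begin{proof}
The function \(m(y)=e^{-vy^2/2}M_Y(y)\) is entire of order at most two and real on \(\R\), and
\begin{equation}\label{eq:mm}
 m(y)m(-y)=M_\mu(y)M_\mu(-y).
\end{equation}
In particular \(|m|=|M_\mu|\le1\) on the imaginary axis. Since \(|M_\mu(y)|\le e^{C|\re y|}\), the function \(M_\mu\) has \(O(r)\) zeros in \(|y|\le r\). By the Blaschke condition in the left and right half-planes, these zeros satisfy \(\sum|\re(1/y_k)|<\infty\). By \eqref{eq:mm}, the zeros of \(m\) have the same two properties. They are symmetric under conjugation, so their partial sums \(\sum_{|y_k|\le r}1/y_k\) are bounded.

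By Lindel\"of's theorem \cite[Section 2.10]{Boa}, the counting bound and the boundedness of these sums imply that \(\prod_k(1-y/y_k)e^{y/y_k}\), taken over the zeros of \(m\), has exponential type. By Hadamard's theorem, \(m\) is this product times \(e^{ay+by^2}\), and \eqref{eq:mm} forces \(b=0\). So \(m\) has exponential type, and the Phragm\'en--Lindel\"of principle gives \(|m(y)|\le e^{C|\re y|}\). By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}, \(m=M_\nu\) for a compactly supported distribution \(\nu\), which is real and has mass one.

Finally, \eqref{eq:mm} says that \(\nu*\check\nu=\mu*\check\mu\), where the check denotes reflection. Convex hulls of compact supports add under convolution \cite[Theorem 4.3.3]{Hor}, so the diameters agree.
\end{proof}

\begin{proof}[Proof of \cref{thm:mixture}]
Suppose that \(X\) and \(Y\) are not congruent. Since \(c_0(X)=c_0(Y)\), \cref{prop:match} gives \eqref{eq:product} with \(b=0\). Let \(\mu\) and \(\nu\) be as in \cref{lem:deconv}. If \(\mu\) were a point mass, then \(M_\nu\) would be zero-free by \eqref{eq:mm}, hence of the form \(e^{ay}\), and \(X,Y\) would be congruent. So the common diameter is positive. After separate translations and a common dilation, the supports of \(\mu\) and \(\nu\) both have convex hull \([-1,1]\).

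By \cref{prop:match}, after replacing \(Y\) by \(-Y\) if necessary, \(\mu*\gamma_v\) and \(\nu*\gamma_v\) share a critical value. For real \(y\) and \(\tau>0\), adding Gaussian variances gives
\[
 G_{\mu*\gamma_v}(y,\tau)=G_\mu\left(\frac{y}{1+v\tau^2},\ \frac{\tau}{\sqrt{1+v\tau^2}}\right),
\]
and likewise for \(\nu\). By analyticity these identities hold for all complex \(y\) and small \(\tau\neq0\). The change of variables is biholomorphic near \(\tau=0\) and linear in \(y\), so it takes zero branches to zero branches. Thus \(\mu\) and \(\nu\) share a critical value. \Cref{prop:rigid} gives \(\mu=\nu\), so \(X\) and \(Y\) have the same law, a contradiction.
\end{proof}

\end{document}
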